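# A short proof of the heavy-traffic limit for SRPT queues with light tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ji and Puha proved that a shortest remaining processing time (SRPT) queue with light-tailed job sizes converges, after rescaling, to a point mass whose weight is a reflected Brownian motion. We give a short, elementary proof of both of their main theorems. The proof estimates one quantity directly: the total distance of the remaining job sizes from the critical size. It also removes their moment hypothesis on the initial state and gives an explicit error bound.

## 1. Setting and results

### 1.1 The model

We use the model of Ji and Puha [6]. Queues are indexed by a sequence $r\to\infty$, and we suppress $r$ on unscaled quantities.

Finitely many jobs are present at time $0$. Further jobs arrive at the times $0<u_1<u_2<\cdots$ of a delayed renewal process, and $N(t)$ counts the arrivals in $(0,t]$. The gaps $\tau_i=u_i-u_{i-1}$, $i\ge2$, are i.i.d. with mean $1/\lambda^r$. The sizes $v_1,v_2,\dots$ of the arriving jobs are i.i.d. copies of a variable $v>0$ whose law does not depend on $r$. The initial state, the arrival process and the sizes are independent. The server works at rate one, preemptively, on a job of least remaining size.

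The tail $\bar F(x)=\mathbb P(v>x)$ is continuous, positive and rapidly varying:

$$\lim_{x\to\infty}\bar F(ax)/\bar F(x)=0\qquad\text{for every }a>1. \tag{1}$$

In particular, $v$ has moments of all orders. Put $m=\mathbb Ev$ and $\lambda=1/m$. The heavy-traffic assumptions are that, for some $\kappa\in\mathbb R$ and $\sigma_A,\ell>0$,

$$r(\lambda^rm-1)\to\kappa,\qquad \operatorname{Var}\tau_2\to\sigma_A^2,\qquad \sup_r\mathbb E\big[u_1^2+\tau_2^{2+\ell}\big]<\infty. \tag{2}$$

These assumptions hold throughout.

Let $H(x)=\mathbb E[v\mathbf 1_{\{v>x\}}]$. The *critical size* is $c=c^r=\inf\{x:H(x)<1/r\}$. Thus $c\to\infty$ and, for $r>\lambda$,

$$H(c)=1/r .$$

Write $y_j(t)>0$ for the remaining sizes of the jobs present at time $t$. The scaled state, workload and cutoff workloads are

$$\mu^r_t=\frac cr\sum_j\delta_{y_j(r^2t)/c},\qquad W^r(t)=\int y\,\mu^r_t(dy),\qquad W^r_a(t)=\int_{[0,a]}y\,\mu^r_t(dy).$$

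Finite measures on $\mathbb R_+$ carry the weak topology, and path spaces carry the Skorokhod $J_1$ topology. The reflection map is

$$\Gamma[f](t)=\max\Big\{f(t),\ \sup_{s\le t}\big(f(t)-f(s)\big)\Big\}.$$

It is Lipschitz for the supremum norm on each $[0,T]$. Finally, let $Z(t)=\sigma B(t)+\kappa t$, where $B$ is a standard Brownian motion and $\sigma^2=\lambda(\operatorname{Var}v+\sigma_A^2)$.

### 1.2 Results

The quantity we estimate is

$$D^r(t)=\int|y-1|\,\mu^r_t(dy)=\frac1r\sum_j\big|y_j(r^2t)-c\big|.$$

**Theorem 1.** *If $D^r(0)\to0$ in probability, then $\sup_{t\le T}D^r(t)\to0$ in probability for every $T>0$.*

**Theorem 2.** *Suppose that*

$$W^r(0)\Rightarrow w\qquad\text{and}\qquad D^r(0)\to0\ \text{ in probability}. \tag{3}$$

*Take $w$ independent of $B$, and put $X^*=w+Z$ and $W^*=\Gamma[X^*]$.*

*(a) We have $(\mu^r,W^r)\Rightarrow(W^*\delta_1,W^*)$.*

*(b) Jointly with (a), for any $a_1,\dots,a_k\ge0$, we have $(W^r_{a_1},\dots,W^r_{a_k})\Rightarrow(W^*_{a_1},\dots,W^*_{a_k})$, where*

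$$W_a^*=\begin{cases}0,&a<1,\\ \Gamma[\,t\mapsto X^*(t)-\lambda t\,],&a=1,\\ W^*,&a>1.\end{cases}$$

*If some $a_i$ equals $1$, we assume in (b) also that $W^r(0)-W^r_1(0)\to0$ in probability.*

Parts (a) and (b) contain Theorems 3.2 and 3.1 of [6], respectively. To see this, recall the hypotheses on the initial state in [6, §3.2]:

- **(I1)** $W^r(0)\Rightarrow w$, jointly with $W^r_a(0)\Rightarrow w\mathbf 1_{\{a\ge1\}}$ for $a\ge0$.
- **(I2)** $\mu^r_0\Rightarrow w\delta_1$.
- **(I3)** $\limsup_r\sup_{M_0/c\le a\le1}a^{-1-\eta_0}\,\mathbb EW^r_a(0)<\infty$ for some $\eta_0\in(0,1)$ and $M_0>1$.

By (I1), both $W^r(0)-W^r_1(0)$ and $W^r(0)-W^r_2(0)$ tend to $0$ in probability. Together with (I2), this gives

$$D^r(0)\le\int\min(|y-1|,1)\,\mu^r_0(dy)+W^r(0)-W^r_2(0)\to0 .$$

So all our hypotheses follow from (I1) and (I2).

Our hypotheses on the initial state are also necessary. The function $|y-1|-y$ is bounded and continuous, so (a) at time $0$ gives

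$$D^r(0)=W^r(0)+\int\big(|y-1|-y\big)\,\mu^r_0(dy)\Rightarrow w-w=0 .$$

Likewise, the extra hypothesis in (b) follows from the conclusion of (b) at time $0$.

### 1.3 Previous work and what is new

Gromoll, Kruk and Puha [4] showed that, for unbounded job sizes, the SRPT queue length vanishes under ordinary diffusion scaling. Puha [9] introduced the factor $c^r$ and stated the queue-length limit under (1) and an additional rate condition. Banerjee, Budhiraja and Puha [1] found the measure-valued limit for regularly varying tails. Ji and Puha [6] proved Theorem 2 under (I1)–(I3). They removed the rate condition of [9] and repaired a gap in its treatment of small jobs.

To my knowledge, the proof in [6, §§4–6] is the only previous one. It imports from [1] comparison results for truncated SRPT queues and a separate estimate for jobs of bounded size. It then splits job sizes dyadically and decomposes each truncated workload into excursions. These are controlled by comparison with a biased random walk and by the Doob and Azuma–Hoeffding inequalities. A tightness argument for measure-valued processes completes the proof.

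The main contribution here is a simpler proof, which needs none of those steps. It rests on three points.

1. Adding a small padding to each job's remaining size lets one workload inequality also count arbitrarily small jobs.
2. One cubic drift computation bounds the expected running maximum of these padded workloads, and the bound can be integrated over the cutoff level.
3. The quantity $D^r$ controls the distance from $\mu^r$ to $W^r\delta_1$, so no tightness argument is needed.

The removal of (I3) and the error bound (10) below are also new.

Several ingredients have precedents. The unpadded case of Lemma 1 is, up to a constant, part of [1, Proposition 10]. Counting jobs by integrating cutoff workloads against $x^{-2}\,dx$ appears in [1] and in Scully, Grosof and Harchol-Balter [10]. Lemma 2 is a drift argument in the spirit of Kingman [7]. Lemma 3 uses standard reasoning about rapid variation [3]. We prove all three lemmas in full.

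### 1.4 The classical input

Besides textbook probability, we use only the classical limit theorem for the input of a single-server queue [5, 11]. Under (2),

$$\frac{N(r^2t)}{r^2}\to\lambda t,\qquad Z^r(t):=\frac1r\Big(\sum_{i\le N(r^2t)}v_i-r^2t\Big)\Rightarrow Z(t). \tag{4}$$

The first limit holds locally uniformly in probability, and the second in path space. This is Donsker's theorem for triangular arrays [8], applied to $v_i-\tau_i$, combined with the renewal law of large numbers and a random time change. It does not involve the scheduling policy. Theorem 1 uses only the first limit.

As for every non-idling policy, the workload satisfies $W^r=\Gamma[W^r(0)+Z^r]$.

## 2. Three lemmas

For a function $f$ on $(0,\infty)$, write $\langle f\rangle_t=\sum_jf(y_j(t))$. The first lemma is the only place where the SRPT rule is used.

**Lemma 1 (padded workload).** *Fix $x>0$ and $p\ge0$, and let $g(y)=(y+p)\mathbf 1_{\{y\le x\}}$. Put*

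$$U(t)=\langle g\rangle_t,\qquad X(t)=U(0)+\sum_{i\le N(t)}g(v_i)-t .$$

*Then $U\le\Gamma[X]+2(x+p)$. If $p=0$, then also $U\ge\Gamma[X]$.*

*Proof.* Call a job *small* while its remaining size lies in $(0,x]$. The upper bound is trivial when $U(t)=0$. Otherwise, let $[s,t]$ be the longest interval ending at $t$ throughout which some small job is present. It includes its left endpoint, because each job is small on an interval of the form $[\alpha,\beta)$.

On $[s,t]$ the server works only on small jobs, so no job becomes small through service in $(s,t]$. There $U$ decreases at rate one, drops by $p$ at departures, and rises by $g(v_i)$ at arrivals. Hence

$$U(t)\le U(s)+X(t)-X(s).$$

If $s=0$, the right side equals $X(t)$. If $s>0$, no small job is present just before $s$. At most two are then present at $s$: the job in service just before $s$, and a job arriving at $s$. So $U(s)\le2(x+p)$. The upper bound follows in both cases.

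Now let $p=0$. A small job stays small until it leaves, and service has rate at most one. So $U(t)\ge U(s)+X(t)-X(s)$ for all $s\le t$. Since $U(0)=X(0)$ and $U(s)\ge0$, this gives $U\ge\Gamma[X]$. ∎

**Lemma 2 (maximal inequality).** *Let $\xi_1,\xi_2,\dots$ be i.i.d. with $\mathbb E\xi_1\le-\varepsilon<0$, $\mathbb E\xi_1^2\le K$ and $\mathbb E(\xi_1^+)^3\le K$. Put $b=K+K^2/\varepsilon$. Then*

$$\mathbb E\max_{0\le j\le k\le n}\ \sum_{j<i\le k}\xi_i\ \le\ \tfrac32(nb)^{1/3}.$$

*Proof.* The maximum equals $M=\max_{k\le n}Y_k$, where $Y_0=0$ and $Y_k=(Y_{k-1}+\xi_k)^+$. For $y\ge0$ and real $z$,

$$\big((y+z)^+\big)^3\le y^3+3y^2z+3yz^2+(z^+)^3 .$$

Indeed, equality holds for $z\ge0$. For $z<0$ the right side is $(y+z)^3-z^3$, which is at least both $(y+z)^3$ and $0$. Therefore

$$\mathbb E\big[Y_k^3-Y_{k-1}^3\mid Y_{k-1}=y\big]\le-3\varepsilon y^2+3Ky+K\le b .$$

So $Y_k^3+(n-k)b$, $0\le k\le n$, is a nonnegative supermartingale starting at $nb$. Its maximal inequality gives $\mathbb P(M\ge z)\le\min(1,nb/z^3)$. Integrate over $z>0$. ∎

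**Lemma 3 (tails).** *As $c\to\infty$,*

$$A(c):=\frac{\mathbb E(v-c)^+}{H(c)}\to0,\qquad I(c):=\int_{1/c}^1\Big(\frac{H(c)}{H(cz)}\Big)^{1/3}\frac{dz}{z^2}\to0 .$$

*Proof.* We have $H(x)=x\bar F(x)+\int_x^\infty\bar F(y)\,dy$. A change of variables and (1) give, for $a>1$,

$$\frac{H(ax)}{H(x)}\le a\sup_{y\ge x}\frac{\bar F(ay)}{\bar F(y)}\to0\qquad(x\to\infty). \tag{5}$$

Splitting at $v=ac$ gives $\mathbb E(v-c)^+\le(a-1)H(c)+H(ac)$. Hence $\limsup A(c)\le a-1$ for every $a>1$, and so $A(c)\to0$.

By (5), there is $x_0\ge1$ such that $H(2x)\le2^{-6}H(x)$ for $x\ge x_0$. Iterating this and using that $H$ is nonincreasing, we get

$$H(c)/H(x)\le(2x_0x/c)^6\qquad(1\le x\le c).$$

So the integrand of $I(c)$ is at most $4x_0^2$. By (5) it tends to $0$ for each $z\in(0,1)$. Bounded convergence gives $I(c)\to0$. ∎

## 3. Proof of Theorem 1

Fix $T$, and take $r$ so large that $r\ge1$ and $c\ge2$. Below, $C$ denotes a deterministic constant that may change from line to line but does not depend on $r$, $x$, $y$ or $t$.

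Let $n=\lceil(\lambda T+1)r^2\rceil$. By (4), the event $G=\{N(r^2T)\le n\}$ has probability tending to one. We bound the two terms of

$$D^r(t/r^2)=\frac1r\big\langle(y-c)^+\big\rangle_t+\frac cr\big\langle(1-y/c)^+\big\rangle_t$$

on $G$, uniformly over $t\le r^2T$. All expectations are unconditional.

**Step 1: sizes above $c$.** Remaining sizes never increase, so

$$\frac1r\big\langle(y-c)^+\big\rangle_t\le D^r(0)+\frac1r\sum_{i\le n}(v_i-c)^+ . \tag{6}$$

The last term has mean at most $Cr\,\mathbb E(v-c)^+=CA(c)$.

**Step 2: one cutoff level.** For $x\ge1$, pad each small job by half of the mean work that the cutoff removes:

$$g_x(y)=\big(y+\tfrac12H(x)\big)\mathbf 1_{\{y\le x\}} .$$

Then $g_x\le x+m$ and $\mathbb Eg_x(v)\le m-\frac12H(x)$. Set $\xi_i=g_x(v_i)-\tau_i$ for $i\ge2$, and

$$M_x=\max_{1\le j\le k\le n}\ \sum_{j<i\le k}\xi_i,\qquad R_x=M_x+3(x+m).$$

Apply Lemma 1 with $g=g_x$. If no job arrives in $(s,t]$, then $X(t)-X(s)\le0$. If jobs $j,\dots,k$ arrive there, then $t-s\ge\tau_{j+1}+\dots+\tau_k$, so $X(t)-X(s)\le g_x(v_j)+M_x$. Consequently

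$$\langle g_x\rangle_t\le\langle g_x\rangle_0+R_x . \tag{7}$$

We claim that

$$\mathbb ER_x\le C\big(r^2/H(x)\big)^{1/3}=Cr\,\big(rH(x)\big)^{-1/3}. \tag{8}$$

The term $3(x+m)$ satisfies this bound, because $(x+m)^3H(x)\le\mathbb E[(v+m)^3v]<\infty$.

For $M_x$, note that $\xi_i^+\le v_i+m$ and $\xi_i^2\le(v_i+m)^2+\tau_i^2$. So the moment bounds in Lemma 2 hold with $K$ independent of $r$ and $x$. By (2), there is a constant $L>0$ with $m-\mathbb E\tau_2\le L/r$, and hence

$$\mathbb E\xi_i\le L/r-H(x)/2 .$$

- If $rH(x)\ge4L$, apply Lemma 2 with $\varepsilon=H(x)/4$.
- If $rH(x)<4L$, apply it to $\xi_i-L/r$ with $\varepsilon=H(x)/2$, enlarging $K$. This shift changes $M_x$ by at most $nL/r\le Cr$, which in this case is at most $Cr(rH(x))^{-1/3}$.

In both cases $nb\le Cr^2/H(x)$, because $H\le m$. This proves (8).

**Step 3: integrating over the cutoff.** Put

$$\varphi(y)=g_1(y)+\int_1^cg_x(y)\,\frac{dx}{x^2}.$$

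Then

$$C^{-1}(1-y/c)^+\le\varphi(y)\le C(1-y/c)^+\qquad(y>0). \tag{9}$$

For $y\le1$, this holds because $\frac12H(1)\le\varphi(y)\le2(1+m)$ and $\frac12\le1-y/c\le1$. The lower bound on $\varphi$ here is the reason for the padding. For $y>1$, we have $g_1(y)=0$, and $y\le g_x(y)\le(1+m)y$ whenever $x\ge y$. So (9) follows from

$$\int_1^cy\,\mathbf 1_{\{y\le x\}}\,\frac{dx}{x^2}=(1-y/c)^+ .$$

Integrate (7) against $x^{-2}\,dx$ over $[1,c]$, add (7) at $x=1$, and use (9) at times $t$ and $0$. This gives

$$\frac cr\big\langle(1-y/c)^+\big\rangle_t\le CD^r(0)+\frac{Cc}r\Big(R_1+\int_1^cR_x\,\frac{dx}{x^2}\Big).$$

The right side of (8) is nondecreasing in $x$, and $\int_1^cx^{-2}\,dx\ge\frac12$. So the bound for $\mathbb ER_1$ can be absorbed into the integral. By Tonelli's theorem, the last term has mean at most

$$Cc\int_1^c\big(rH(x)\big)^{-1/3}\,\frac{dx}{x^2}=CI(c),$$

where we substituted $x=cz$ and used $r=1/H(c)$.

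Adding (6), we obtain random variables $\mathcal E^r\ge0$ such that

$$\sup_{t\le T}D^r(t)\le CD^r(0)+\mathcal E^r\ \text{ on }G,\qquad \mathbb E\,\mathcal E^r\le C\big(A(c)+I(c)\big). \tag{10}$$

Lemma 3, Markov's inequality and $\mathbb P(G)\to1$ complete the proof. ∎

## 4. Proof of Theorem 2

Call a sequence of processes *negligible* if it tends to zero locally uniformly in probability. By Theorem 1, $D^r$ is negligible. Put $X^r=W^r(0)+Z^r$, so that $W^r=\Gamma[X^r]$. By (3), (4) and independence, $X^r\Rightarrow X^*$.

**The measures.** The weak topology on finite measures is metrized by

$$d(\mu,\nu)=\sup\Big\{\Big|\int f\,d\mu-\int f\,d\nu\Big|:\ |f|\le1,\ f\text{ is 1-Lipschitz}\Big\}.$$

Every such $f$ satisfies $|f(y)-yf(1)|\le2|y-1|$. Integrating against $\mu^r_t$ gives

$$d\big(\mu^r_t,\,W^r(t)\delta_1\big)\le2D^r(t). \tag{11}$$

**Cutoffs $a\ne1$.** Comparing integrands gives

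$$0\le W^r_a\le\frac a{1-a}D^r\quad(a<1),\qquad 0\le W^r-W^r_a\le\frac a{a-1}D^r\quad(a>1). \tag{12}$$

**The cutoff $a=1$.** Let $\Lambda^r(s)=r^{-1}\sum_{i\le r^2s}v_i\mathbf 1_{\{v_i>c\}}$. Since $H(c)=1/r$, its mean is $\lfloor r^2s\rfloor/r^2\to s$. Its variance is at most $s\,\mathbb E[v^2\mathbf 1_{\{v>c\}}]\to0$. As $\Lambda^r$ is nondecreasing, $\Lambda^r(s)-s$ is negligible. By (4), so is $\Lambda^r(N(r^2t)/r^2)-\lambda t$.

Lemma 1 with $x=c$ and $p=0$ gives, after scaling, $|W^r_1-\Gamma[X^r_1]|\le2c/r$, where

$$X^r_1(t)=W^r_1(0)+Z^r(t)-\Lambda^r\big(N(r^2t)/r^2\big).$$

Here $c/r=cH(c)\le\mathbb E[v^2\mathbf 1_{\{v>c\}}]\to0$. Under the extra hypothesis in (b), the Lipschitz property of $\Gamma$ now shows that

$$W^r_1-\Gamma[\,t\mapsto X^r(t)-\lambda t\,]\quad\text{is negligible.} \tag{13}$$

**Conclusion.** By (11)–(13), the vector $(\mu^r,W^r,W^r_{a_1},\dots,W^r_{a_k})$ is at negligible distance from a fixed function of $X^r$. That function is continuous for locally uniform convergence, and it sends the continuous process $X^*$ to $(W^*\delta_1,W^*,W^*_{a_1},\dots,W^*_{a_k})$. The continuous mapping and converging-together theorems [2, Theorems 2.7 and 3.1] give (a) and (b). ∎
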